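\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{[0,1]}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the densities of 3-cliques and 3-anticliques: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-2em}
\begin{abstract}
Let $p_3(G)$ and $p_0(G)$ be the proportions of vertex triples in a graph $G$ that form a triangle and an independent set, respectively. Huang, Linial, Naves, Peled and Sudakov determined the planar domain of all limits of $(p_0,p_3)$ over large graphs. We give a short, self-contained proof of their theorem. The upper envelope, which they obtain from a separate paper, follows from shifting and a differential inequality in one variable. The domain is filled by changing one edge at a time, with no use of random graphs or topology. We also derive their description of the triangle-free case directly from the degree sequence.
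\end{abstract}

\section{Introduction}
\label{section_intro}

The induced density $d(H;G)$ of a graph $H$ in a graph $G$ is the fraction of $|H|$-element sets of vertices of $G$ that induce a copy of $H$. We write $p_i(G)$ for the fraction of triples that span exactly $i$ edges, so that $p_0(G)=d(\overline{K_3};G)$ and $p_3(G)=d(K_3;G)$.

Much of extremal graph theory asks how one such density restricts another. Given the edge density, the largest triangle density is provided by the Kruskal--Katona theorem \cite{katona,kruskal}, and the smallest was found by Razborov \cite{razborov}. Goodman \cite{goodman} proved that $p_0+p_3\ge\frac14-o(1)$, and Olpp \cite{olpp} maximized this sum for a given number of edges. Olpp's result was recently extended, asymptotically, to larger cliques and anticliques by Balogh, Grzesik, Lidick\'y, Molla, Mubayi and Volec \cite{balogh}. The largest possible value of $\min\{d(K_r;G),d(\overline{K_r};G)\}$ was determined by Frankl, Kato, Katona and Tokushige \cite{fkkt} and by Huang, Linial, Naves, Peled and Sudakov \cite{cl_ac}. The latter paper solves the more general problem of maximizing $d(K_s;G)$ when $d(\overline{K_r};G)$ is given.

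All these results concern sets of the following kind, introduced in this notation in \cite{profiles}.

\begin{definition}
For graphs $H_1,\ldots,H_t$, the set $\Delta(H_1,\ldots,H_t)\subseteq\I^t$ consists of the limits of $(d(H_1;G_n),\ldots,d(H_t;G_n))$ along sequences of graphs with $|G_n|\to\infty$. A subscript, as in $\Delta_{\mathcal G}$, restricts the $G_n$ to a class $\mathcal G$.
\end{definition}

Our subject is the main theorem of \cite{profiles}. The other pairs of 3-vertex graphs were later treated by Glebov, Grzesik, Hu, Hubai, Kr\'al' and Volec \cite{glebov}.

\begin{theorem}[\cite{profiles}]\label{theorem_cliques}
Let $p_0,p_3\in\I$, and let $\beta\in\I$ solve $\beta^3+3\beta^2(1-\beta)=p_0$. The point $(p_0,p_3)$ lies in $\Delta(\overline{K_3},K_3)$ if and only if $p_0+p_3\ge\frac14$ and
\begin{equation}\label{eq:upper}
p_3\le\max\left\{(1-p_0^{1/3})^3+3p_0^{1/3}(1-p_0^{1/3})^2,\ (1-\beta)^3\right\}.
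\end{equation}
\end{theorem}

The hard part is the necessity of (\ref{eq:upper}), which \cite{profiles} quotes from \cite{cl_ac}. There the problem is reduced to threshold graphs by shifting. A series of lemmas, based on first and second order perturbations of the block sizes, then shows that an optimal threshold graph has only two blocks. A second proof, sketched in \cite{cl_ac} for $r=s$, leads from shifted graphs to a problem in the calculus of variations. Sufficiency is proved in \cite{profiles} with a four-parameter random graph model, Azuma's inequality and contractibility arguments in the plane.

We keep the shifting step and dispense with the optimization. We reveal an arbitrary threshold graph vertex by vertex, and check that at each moment the number of triples with one or two edges grows at least as fast as the bound requires. This takes one differentiation and one factorization (Lemma \ref{lemma_main}). For sufficiency, we walk from the lower boundary of the domain to the upper one while holding the triangle density nearly fixed. The proof relies on no outside result.

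The second theorem of \cite{profiles} concerns the classes $\mathcal{TF}$ of triangle-free graphs and $\mathcal{BP}$ of bipartite graphs. Its proof is brief, so we include it too. Here $P_3$ is the path with three vertices, and $\succeq0$ stands for positive semi-definite.

\begin{theorem}[\cite{profiles}]\label{theorem_tr_free}
If $p_0,p_1,p_2$ are non-negative and sum to $1$, then these three statements are equivalent:
\begin{enumerate}[I.]
\item $(p_0,p_1,p_2)\in\Delta_{\mathcal{TF}}(\overline{K_3},\overline{P_3},P_3)$;
\item $\dfrac13\begin{pmatrix}3p_0+p_1&p_1+p_2\\ p_1+p_2&p_2\end{pmatrix}\succeq0$;
\item $(p_0,p_1,p_2)\in\Delta_{\mathcal{BP}}(\overline{K_3},\overline{P_3},P_3)$.
\end{enumerate}
\end{theorem}

Section \ref{section_constr} contains the constructions, and Section \ref{section_threshold} the inequality for threshold graphs. They are combined in Section \ref{section_cliques} to give Theorem \ref{theorem_cliques}. Theorem \ref{theorem_tr_free} is proved in Section \ref{section_tf}, and the last section offers a few remarks.

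\section{Deterministic constructions}
\label{section_constr}

Let $G$ have $n$ vertices, and let $x=\deg(v)/n$ for a uniformly random vertex $v$. Up to $O(1/n)$, the moments $\E x$ and $\E x^2$ are the probabilities that in a random ordered triple the first vertex is adjacent to the second, and to both others. Hence, with $p_i=p_i(G)$,
\begin{equation}\label{eq:moments}
\E x=\frac{p_1+2p_2+3p_3}{3}+O(1/n),\qquad \E x^2=\frac{p_2+3p_3}{3}+O(1/n).
\end{equation}
Subtracting gives Goodman's identity \cite{goodman},
\begin{equation}\label{eq:goodman}
p_0+p_3=\tfrac14+3\,\E\left(x-\tfrac12\right)^2+O(1/n).
\end{equation}
Note also that adding or deleting an edge changes each $p_i$ by at most $\varepsilon_n:=(n-2)/\binom n3=O(1/n^2)$.

Our first lemma supplies the lower boundary. It is a deterministic version of a random construction in \cite{profiles}.

\begin{lemma}\label{lemma_lower}
For every $q\in\I$ and even $n\ge4$, some $n$-vertex graph $G$ has $p_3(G)=q+O(1/n)$ and $p_0(G)\le\max\{0,\frac14-q\}+O(1/n)$.
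\end{lemma}

\begin{proof}
Start from the complete bipartite graph with sides $u_1,\ldots,u_{n/2}$ and $v_1,\ldots,v_{n/2}$. For each pair $i<j$ in turn, replace the edges $u_iv_j,u_jv_i$ by $u_iu_j,v_iv_j$. All degrees stay $n/2$, so $p_0+p_3=\frac14+O(1/n)$ throughout, by (\ref{eq:goodman}). At the end both sides are cliques, so $p_0=0$, and this persists as we add the missing edges one by one. During the whole process $p_3$ goes from $0$ to $1$ in steps of size at most $4\varepsilon_n$. Stop when it is closest to $q$.
\end{proof}

The second lemma fills in the interior. Related interpolation results appear in \cite{lmr}, where the edge density is held fixed, and in \cite{schein}, for paths of graphons.

\begin{lemma}\label{lemma_walk}
Any two graphs $G,G'$ on the same $n$ vertices are joined by a sequence of single edge additions and deletions in which every graph $H$ satisfies
\[
|p_3(H)-p_3(G')|\le\max\{|p_3(G)-p_3(G')|,\ \varepsilon_n\}.
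\]
\end{lemma}

\begin{proof}
Let $H\ne G'$ be the current graph. If $H$ has more triangles than $G'$, it has an edge that is not in $G'$, and we delete it. If it has fewer, it misses an edge of $G'$, and we add it. In case of a tie we correct any pair on which $H$ and $G'$ disagree. Each step removes one disagreement. It changes $p_3(H)$ by at most $\varepsilon_n$, and any change is in the direction of $p_3(G')$ unless the two were equal.
\end{proof}

\section{Threshold graphs and a differential inequality}
\label{section_threshold}

A \emph{threshold graph} is a graph whose vertices can be ordered so that each is adjacent either to all later vertices or to none of them. The following reduction is standard \cite{csikvari,cl_ac}, and we prove it for completeness.

\begin{lemma}\label{lemma_shift}
For every graph $G$ there is a threshold graph $T$ on the same vertices with $p_0(T)\ge p_0(G)$ and $p_3(T)\ge p_3(G)$.
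\end{lemma}

\begin{proof}
Among the graphs on $V(G)$ that satisfy both inequalities, let $T$ maximize the sum of the squared degrees. We claim that $N(v)\setminus\{u\}\subseteq N(u)$ whenever $\deg u\ge\deg v$. If not, replace the edge $vw$ by $uw$ for every $w\in N(v)\setminus\{u\}$ outside $N(u)$. This increases the sum of the squared degrees. A triple containing both or neither of $u,v$ keeps its number of edges. For $w,z\notin\{u,v\}$, if one of $uwz,vwz$ was a triangle then $uwz$ is one now, and if both were then both still are. The same holds for independent triples, with $vwz$ in place of $uwz$. So neither $p_0$ nor $p_3$ decreases, contrary to the choice of $T$.

Now let $S$ be a non-empty set of vertices, and let $u\in S$ have the largest degree in $T$. Either $u$ is adjacent to the rest of $S$, or it has a non-neighbor $w\in S\setminus\{u\}$, and then by the claim $w$ has no neighbor in $S$. Removing such vertices one after another gives the required order.
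\end{proof}

A threshold graph is thus encoded by a sequence of two colors, and we pass to a continuous version of this sequence. Split $\I$ into finitely many intervals, each colored red or blue. Let $a(t)$ and $b(t)$ be the lengths of the red and blue parts of $[0,t]$, so that $a+b=t$, and put
\[
R(t)=3\int_0^ta^2,\qquad B(t)=3\int_0^tb^2 .
\]
By conditioning on the largest coordinate, we see that $R(t)$ is the volume of the set of points in $[0,t]^3$ whose two smallest coordinates are red. This set contains every point with three red coordinates, and each of its points has at least two. Therefore
\begin{equation}\label{eq:sandwich}
a^3\le R\le a^3+3a^2b=3ta^2-2a^3,
\end{equation}
and likewise for $b$ and $B$. Finally, let
\[
\varphi(p)=1-3p^{2/3}+2p .
\]
This is a continuous decreasing bijection of $\I$. A clique on a $p^{1/3}$ fraction of the vertices, the others being isolated, has $(p_0,p_3)=(\varphi(p),p)$ in the limit.

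\begin{lemma}\label{lemma_main}
For every coloring as above, $B(1)\le\varphi(R(1))$ or $R(1)\le\varphi(B(1))$.
\end{lemma}

\begin{proof}
Define $y(t)=\min\{R(t)^{1/3},\,B(t)^{1/3},\,2t/3\}$. We will show that
\begin{equation}\label{eq:diff}
\frac{d}{dt}\left[y^2(t-y)\right]\le 2ab
\end{equation}
at all but finitely many points. This implies the lemma. Indeed, $y$ is continuous, $y(0)=0$, and $R+B+6\int_0^tab=t^3$, so integrating (\ref{eq:diff}) gives
\[
R+B+3y^2(1-y)\le1\qquad\text{at }t=1.
\]
If $y(1)=\frac23$, the left side is at least $\frac8{27}+\frac8{27}+\frac{12}{27}>1$. So by symmetry we may assume that $y^3=R$ at $t=1$, and the inequality reads $B\le1-3y^2+2y^3=\varphi(R)$.

To prove (\ref{eq:diff}), we first note that wherever $y>0$,
\begin{equation}\label{eq:key}
2ta\ge y(y+a),\qquad\text{and symmetrically}\qquad 2tb\ge y(y+b).
\end{equation}
If $a\ge y/2$, this follows from $2t\ge3y$. If $a<y/2$, we use $3ta^2\ge y^3+2a^3$, which holds by (\ref{eq:sandwich}), to get
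\[
3a\bigl(2ta-y(y+a)\bigr)\ge 2y^3+4a^3-3ay(y+a)=(y-a)(2y^2-ay-4a^2)>0 .
\]

Since $R$ and $B$ are piecewise polynomial, $\I$ splits into finitely many intervals, inside each of which $y$ either vanishes identically, or is positive and coincides with one of the three functions in its definition. If $y\equiv0$, then (\ref{eq:diff}) is trivial. Up to symmetry, two cases remain.

\begin{enumerate}
\item $y^3=R$. Then $y'=a^2/y^2$, and $a\le y$ by (\ref{eq:sandwich}). Substituting $b=t-a$ and using (\ref{eq:key}),
\begin{align*}
2ab-\frac{d}{dt}\left[y^2(t-y)\right]&=2a(t-a)-\left(y^2+\frac{2ta^2}{y}-3a^2\right)\\
&=\frac{y-a}{y}\,\bigl(2ta-y(y+a)\bigr)\ge0 .
\end{align*}
\item $y=2t/3$. Then (\ref{eq:key}) says that $a,b\ge t/3$. As $a+b=t$, we get $2ab\ge\frac49t^2$, which is the derivative of $y^2(t-y)=\frac4{27}t^3$.\qedhere
\end{enumerate}
\end{proof}

\section{The domain of 3-clique and 3-anticlique densities}
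\label{section_cliques}

The two terms of the maximum in (\ref{eq:upper}) are $\varphi(p_0)$ and $\varphi^{-1}(p_0)$, the latter because $\varphi((1-\beta)^3)=\beta^3+3\beta^2(1-\beta)$. Hence (\ref{eq:upper}) says that $(p_0,p_3)$ belongs to
\[
D=\{(p_0,p_3)\in\I^2\;:\;p_3\le\varphi(p_0)\ \text{ or }\ p_0\le\varphi(p_3)\}.
\]
The set $D$ is closed and symmetric, and decreasing a coordinate within $\I$ does not lead out of it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5]
\draw[->] (0,0)--(1.08,0) node[right]{$p_0$};
\draw[->] (0,0)--(0,1.08) node[above]{$p_3$};
\draw[thick,domain=0:1,samples=60,variable=\t] plot ({1-3*\t*\t+2*\t*\t*\t},{\t*\t*\t});
\draw[thick,domain=0:1,samples=60,variable=\t] plot ({\t*\t*\t},{1-3*\t*\t+2*\t*\t*\t});
\draw[thick] (0.25,0) node[below]{$\frac14$}--(0,0.25) node[left]{$\frac14$};
\draw[dashed] (0.186,0.064)--(0.648,0.064);
\fill (0.186,0.064) circle (0.01) node[above]{$G$};
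\fill (0.648,0.064) circle (0.01) node[above]{$G'$};
\node[right] at (0.38,0.24){$p_0=\varphi(p_3)$};
\node[right] at (0.08,0.66){$p_3=\varphi(p_0)$};
\end{tikzpicture}
\caption{The boundary curves, and the walk from $G$ to $G'$ in the proof of sufficiency}
\end{figure}

\begin{proof}[Proof of Theorem \ref{theorem_cliques}]
\emph{Necessity.} The bound $p_0+p_3\ge\frac14$ follows from (\ref{eq:goodman}). Given an $n$-vertex graph $G$, take $T$ from Lemma \ref{lemma_shift}, with its order $v_1,\ldots,v_n$. Color $v_i$ red if it is adjacent to all later vertices, and blue otherwise. A triple is a triangle in $T$ exactly when its first two vertices are red, and is independent exactly when they are blue. Give the $i$-th of $n$ equal subintervals of $\I$ the color of $v_i$. Three random points of $\I$ lie in distinct subintervals with probability $1-O(1/n)$, so
\[
p_0(G)\le p_0(T)=B(1)+O(1/n),\qquad p_3(G)\le p_3(T)=R(1)+O(1/n).
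\]
By Lemma \ref{lemma_main}, $(B(1),R(1))\in D$. Thus $(p_0(G),p_3(G))$ is within $O(1/n)$ of $D$, and every limit point lies in $D$.

\emph{Sufficiency.} Let $(p_0,p_3)\in D$ with $p_0+p_3\ge\frac14$. Complementing a graph exchanges its two densities, so we may assume that $p_0\le\varphi(p_3)$. For even $n$, let $G$ be the graph of Lemma \ref{lemma_lower} with $q=p_3$. Let $G'$ consist of a clique on $\lfloor p_3^{1/3}n\rfloor$ of the same vertices, the others being isolated. Both graphs have triangle density $p_3+O(1/n)$, while
\[
p_0(G)\le p_0+O(1/n),\qquad p_0(G')=\varphi(p_3)+O(1/n)\ge p_0-O(1/n).
\]
Every graph $H$ in the sequence of Lemma \ref{lemma_walk} has $p_3(H)=p_3+O(1/n)$. Since $p_0(H)$ changes by at most $\varepsilon_n$ per step, one of them also has $p_0(H)=p_0+O(1/n)$. Now let $n\to\infty$.
\end{proof}

\section{The triangle-free case}
\label{section_tf}

In \cite{profiles}, condition II is derived from the theory of flag algebras \cite{raz_fa}. In this instance it simply says that the variance of the degrees is non-negative. The bipartite graphs below are deterministic versions of the random ones used there.

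\begin{proof}[Proof of Theorem \ref{theorem_tr_free}]
Put $\mu=(p_1+2p_2)/3$ and $\sigma=p_2/3$. By (\ref{eq:moments}), triangle-free graphs of growing order converge to $(p_0,p_1,p_2)$ if and only if $\E x\to\mu$ and $\E x^2\to\sigma$. The matrix in II equals
\[
\begin{pmatrix}1-2\mu+\sigma&\mu-\sigma\\ \mu-\sigma&\sigma\end{pmatrix}.
\]
Its diagonal is non-negative and its determinant is $\sigma-\mu^2$, so II is equivalent to $\sigma\ge\mu^2$.

$(I)\implies(II)$. This is the inequality $\E x^2\ge(\E x)^2$.

$(II)\implies(III)$. If $\mu=0$, take edgeless graphs. Otherwise let $q=2\sigma/\mu$. Then $q\le1$ because $p_1\ge0$, and $q\ge2\mu$ by II. Hence some $\lambda\in(0,\frac12]$ satisfies $2\lambda(1-\lambda)q=\mu$. Take two sides of sizes $k=\lfloor\lambda n\rfloor$ and $l=n-k$, and join the $i$-th vertex of the first to the $j$-th vertex of the second when the fractional part of $i/k+j/l$ is less than $q$. The degrees on the two sides are $ql+O(1)$ and $qk+O(1)$. So $\E x\to2\lambda(1-\lambda)q=\mu$ and $\E x^2\to\lambda(1-\lambda)q^2=\sigma$.

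$(III)\implies(I)$. This holds since $\mathcal{BP}\subseteq\mathcal{TF}$.
\end{proof}

\section{Concluding remarks}
\label{section_concluding}

The curves $p_3=\varphi(p_0)$ and $p_0=\varphi(p_3)$ cross the diagonal at $(\rho^3,\rho^3)$, where $\rho\approx0.6527$ is the root of $\rho^3-3\rho^2+1$ in $\I$. This is the max-min value for triangles found in \cite{fkkt,cl_ac}. As $\rho<\frac23$, the term $2t/3$ in the definition of $y$ turns out never to attain the minimum for $t>0$. It is included so that (\ref{eq:key}) can be proved without knowing this in advance.

The paper \cite{cl_ac} proves more than Theorem \ref{theorem_cliques} needs: it treats all pairs $\overline{K_r},K_s$, and it establishes stability. We have not addressed either extension. Shifting applies to all $r$ and $s$, and the functions $R$ and $B$ then become $s\int_0^t a^{s-1}$ and $r\int_0^t b^{r-1}$. It would be interesting to find an equally short analogue of (\ref{eq:diff}) in this generality.

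\begin{thebibliography}{99}

\bibitem{balogh} J. Balogh, A. Grzesik, B. Lidick\'y, T. Molla, D. Mubayi and J. Volec, Maximizing $K_r+I_r$ in graphs with fixed edge density, arXiv:2609.08194.

\bibitem{csikvari} P. Csikv\'ari, Applications of the Kelmans transformation: extremality of the threshold graphs, \emph{Electron. J. Combin.} 18 (2011), P182.

\bibitem{fkkt} P. Frankl, M. Kato, G. O. H. Katona and N. Tokushige, Two-colorings with many monochromatic cliques in both colors, \emph{J. Combin. Theory Ser. B} 103 (2013), 415--427.

\bibitem{glebov} R. Glebov, A. Grzesik, P. Hu, T. Hubai, D. Kr\'al' and J. Volec, Densities of 3-vertex graphs, arXiv:1610.02446.

\bibitem{goodman} A. W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.

\bibitem{profiles} H. Huang, N. Linial, H. Naves, Y. Peled and B. Sudakov, On the 3-local profiles of graphs, \emph{J. Graph Theory} 76 (2014), 236--248; arXiv:1211.3106.

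\bibitem{cl_ac} H. Huang, N. Linial, H. Naves, Y. Peled and B. Sudakov, On the densities of cliques and independent sets in graphs, \emph{Combinatorica} 36 (2016), 493--512; arXiv:1211.4532.

\bibitem{katona} G. O. H. Katona, A theorem of finite sets, in: \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 187--207.

\bibitem{kruskal} J. B. Kruskal, The number of simplices in a complex, in: \emph{Mathematical Optimization Techniques}, Univ. of California Press, 1963, 251--278.

\bibitem{lmr} X. Liu, D. Mubayi and C. Reiher, The feasible region of induced graphs, arXiv:2106.16203.

\bibitem{olpp} D. Olpp, A conjecture of Goodman and the multiplicities of graphs, \emph{Australas. J. Combin.} 14 (1996), 267--282.

\bibitem{raz_fa} A. Razborov, Flag algebras, \emph{J. Symbolic Logic} 72 (2007), 1239--1282.

\bibitem{razborov} A. Razborov, On the minimal density of triangles in graphs, \emph{Combin. Probab. Comput.} 17 (2008), 603--618.

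\bibitem{schein} H. Schein, Exact realization of edge and induced three-vertex subgraph counts, arXiv:2610.30166.

\end{thebibliography}

\end{document}
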